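\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\der}{\mathcal{D}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\kf}{\Bbbk_{\phi}}
\newcommand{\YE}{Y_{\E}^{\phi}}
\newcommand{\gen}[1]{\langle #1\rangle_{\phi}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bl}{\mathbf{l}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

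\title[Weak quantum vertex algebras and associates]{Weak quantum vertex algebras generated by $\phi$-coordinated vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69; Secondary 12H05, 81R10}
\keywords{weak quantum vertex algebras, associates, $\phi$-coordinated quasi modules, $S$-locality, commutator formula}

\begin{document}

\begin{abstract}
Each nontrivial associate $\phi$ of the additive formal group determines a field, which we show to be $\C((z))$, $\C(e^{\lambda z})$, $\C(z)$ or $\C$. We prove that a nonlocal vertex algebra of $\phi$-coordinated vertex operators is a weak quantum vertex algebra if and only if it has exchange relations over this field. This extends the general construction of Jing, Kong, Li and Tan to all nontrivial associates and supplies its converse. We deduce a commutator formula for the equivariant $\phi$-coordinated quasi modules of an arbitrary weak quantum vertex algebra. We also determine all homomorphic images of the algebras given by the construction, with or without a group of automorphisms.
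\end{abstract}

\maketitle

\section{Introduction}

Mutually local vertex operators on a vector space generate a vertex algebra. The generating functions of quantum algebras satisfy exchange relations in place of locality, and one would like to know what they generate. Motivated by the $S$-locality of Etingof and Kazhdan \cite{EK}, Li \cite{Li1} introduced weak quantum vertex algebras, and he showed that one is generated whenever the exchange coefficients are Laurent series in $x_1-x_2$. To treat coefficients which are rational in $x_1/x_2$, he introduced in \cite{Li4} the associates $\phi$ of the additive formal group and $\phi$-coordinated quasi modules, and proved a parallel theorem for $\phi(x,z)=xe^z$. More general coefficients lead to a different structure, that of a weak quantum vertex $\C((t))$-algebra \cite{Li3}.

Jing, Kong, Li and Tan \cite[Theorems 2.23 and 3.11]{JKLT1} gave a construction of weak quantum vertex algebras and their equivariant quasi modules for a larger class of associates. They assume that $\Psi(\phi(x,x_1),\phi(x,x_2))=\psi(x_1-x_2)$ for a Laurent polynomial $\Psi$ and a power series $\psi$ with $\psi'(0)=1$, and that the exchange coefficients are rational functions of $\Psi$. In \cite{JKLT2} (see also \cite[Section 2.2]{JKLT3}) they introduced the algebra $\C_\phi((x_1,x_2))$ of all functions which become functions of $x_1-x_2$ under this substitution. For applications to quantum affine algebras, see \cite{Koz,JKLT3,Kon}. In this theory, relations are carried between an algebra and its modules once their coefficients are assumed to have a suitable form. Thus the commutator formula of \cite{Li5} is for $\phi=xe^z$ and algebras of T-type, that is, with coefficients rational in $e^z$. The locality theorem of \cite{Li6} is for constant coefficients, and the commutator formula of \cite{CLTW} is for vertex algebras.

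In this paper we show that the form of the coefficients is forced by the existence of a faithful module, and we use this to find the exact scope of the construction.

We now describe the results in detail. Let $\phi(x,z)=e^{zp(x)\partial_x}x$, where $p(x)\in\C((x))$ is nonzero of order $m$. The substitution $x_1=\phi(x,z)$, $x_2=x$ identifies $\C_\phi((x_1,x_2))$ with a subfield $\kf$ of $\C((z))$. We first prove (Theorem \ref{thm:field}) that
\begin{equation}\label{eq:table}
\kf=\begin{cases}
\C((z))&\text{if }m\le 0,\\
\C(e^{\lambda z})&\text{if }m=1,\text{ where }\lambda=p'(0),\\
\C(z)&\text{if }m\ge 2\text{ and }\Res_x p(x)^{-1}=0,\\
\C&\text{if }m\ge 2\text{ and }\Res_x p(x)^{-1}\ne 0.
\end{cases}
\end{equation}
Call a set $U$ of vertex operators \emph{quasi $S_\phi$-local} if it is closed under exchange relations with coefficients in $\C_\phi((x_1,x_2))$; see Definition \ref{de:local}. Our first main result (Theorem \ref{thm:main}) states that such a set generates a weak quantum vertex algebra $\gen U$, and conversely that \emph{every weak quantum vertex algebra of $\phi$-coordinated vertex operators is quasi $S_\phi$-local}. There is no hypothesis on $p(x)$, whereas the existence of $\Psi$ forces $1/p(x)$ to be a Laurent polynomial. Moreover, the construction fails for every exchange function outside $\C_\phi((x_1,x_2))$ (Proposition \ref{prop:sharp}).

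It follows that a weak quantum vertex algebra with a faithful $\phi$-coordinated quasi module is $S$-local over $\kf$. For $\phi=xe^z$ it is therefore of T-type, and for $p(x)=x^2+x^3$ it has a constant $S$-map. We also get a commutator formula for $(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi modules with no assumption on the $S$-map (Theorem \ref{thm:comm}), which contains those of \cite{Li5} and \cite{CLTW}.

Our second main result describes which algebras occur. \emph{A nonlocal vertex algebra is a homomorphic image of $\gen U$ for some quasi $S_\phi$-local set $U$ if and only if it is $S$-local over $\kf$} (Corollary \ref{coro:real}). We prove this equivariantly, for finite or infinite groups acting by automorphisms (Theorem \ref{thm:real}). One can replace ``a homomorphic image of'' by ``isomorphic to'' exactly when $m\le0$ (Proposition \ref{prop:iso}). For $(G,\chi)$-module algebras with $\chi\ne1$ we do not have a characterization of this kind, but we show that an irreducible one of countable dimension with a nonzero equivariant quasi module has a constant $S$-map (Proposition \ref{prop:chi}).

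The direct half of Theorem \ref{thm:main} follows the pattern of \cite{Li4,JKLT1}, with the coefficients of \cite{JKLT2}. The converse rests on a classical fact of differential algebra, the linear disjointness of constants \cite{Kol}. For the second main result we construct the modules by hand, starting from free vertex operators and adjoining new ones which factor the error in each exchange relation.

There are three further sections. In Section 2 we compute $\kf$ and prove the construction theorem and its converse. Section 3 treats equivariant quasi modules. In Section 4 we prove the realization theorem.

\section{$\phi$-coordinated quasi modules and $S$-locality}

In this section we first determine the field attached to an associate (Theorem \ref{thm:field}). We then show that exchange relations on quasi modules descend to this field, which leads to Theorem \ref{thm:main}.

\subsection{The field attached to an associate}

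Set $F=\C((x))$. Throughout the paper we fix a nonzero $p(x)\in F$ of order $m$, and we put
$$\nabla=p(x)\partial_x,\qquad \phi(x,z)=e^{z\nabla}x,\qquad \nabla_i=p(x_i)\partial_{x_i},\qquad \Delta=\nabla_1+\nabla_2 .$$
Every associate other than $\phi(x,z)=x$ has this form \cite{Li4}. For a vector space $W$, we denote by $W((x_1,\dots,x_n))$ the space of series whose exponents are bounded below in all the variables. Let $K$ be the fraction field of $\C((x_1,x_2))$. The map
$$\pi(h)=h(\phi(x,z),x)=(e^{z\nabla_1}h)|_{x_1=x_2=x}\qquad (h\in\C((x_1,x_2)))$$
extends to a field embedding $\pi:K\to F((z))$ (see \cite[Remark 2.3]{JKLT1}), and
\begin{equation}\label{eq:pi}
\pi\nabla_1=\partial_z\pi,\qquad \pi\Delta=\nabla\pi .
\end{equation}
The kernel $K^\Delta$ of $\Delta$ is the algebra $\C_\phi((x_1,x_2))$ of \cite{JKLT2}. Set
$$\kf=\pi(K^\Delta)=\pi(K)\cap\C((z)).$$
This is a subfield of $\C((z))$, stable under $\partial_z$. For $f\in\kf$, we write $\wh f$ for its preimage in $K^\Delta$.

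\begin{thm}\label{thm:field}
The field $\kf$ is given by \eqref{eq:table}. In each case, $K^\Delta$ is the fraction field of $K^\Delta\cap\C((x_1,x_2))$.
\end{thm}

\begin{proof}
If $\Res_xp(x)^{-1}=0$, let $t(x)\in F$ be the antiderivative of $1/p(x)$ with zero constant term. Then $\nabla t=1$, so
\begin{equation}\label{eq:t}
\pi\big(t(x_1)-t(x_2)\big)=z .
\end{equation}
If $m\le0$, then $t(x)\in x\C[[x]]$. For $f\in\C[[z]]$, the series $f(t(x_1)-t(x_2))$ then lies in $\C[[x_1,x_2]]$, and $\pi$ sends it to $f$. This settles the case $m\le 0$. If $m=1$, the equation $\nabla y=\lambda y$ has a unique solution $y(x)\in x+x^2\C[[x]]$, because $\lambda/p(x)-1/x\in\C[[x]]$. We get
\begin{equation}\label{eq:y}
\pi\big(y(x_1)/y(x_2)\big)=e^{\lambda z}.
\end{equation}

Assume $m\ge1$. Then $\nabla$ acts on $\C[[x]]/(x^n)$ for every $n$. It is nilpotent if $m\ge2$, and it has the distinct eigenvalues $0,\lambda,\dots,(n-1)\lambda$ if $m=1$. Hence $\pi(\C[[x_1,x_2]])\subset B[[x]]$, where $B=\C[z]$ in the first case and $B=\C[e^{\lambda z}]$ in the second. Let $f\in\kf$ and write $\wh f=g/h$ with $g,h\in\C[[x_1,x_2]]$. In the identity $\pi(g)=f\pi(h)$, compare the coefficients of a power of $x$ which occurs in $\pi(h)$. We find that $f$ lies in the fraction field of $B$. With \eqref{eq:t} and \eqref{eq:y}, this settles the second and third cases.

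Finally, suppose that $m\ge2$ and $\kf\ne\C$. As $\kf\subset\C(z)$, the element $z$ is algebraic over $\kf$. Let $z^n+a_1z^{n-1}+\dots+a_n=0$ be its minimal equation. Differentiation gives an equation of lower degree over $\kf$, so $n+a_1'=0$. Hence $z\in\kf$. By \eqref{eq:pi}, we have $\partial_{x_1}\wh z=1/p(x_1)$. Expanding in $\C((x_2))((x_1))$ and applying $\Res_{x_1}$, we get $\Res_xp(x)^{-1}=0$. This settles the last case.
\end{proof}

\subsection{Exchange relations on quasi modules}

We use the notion of nonlocal vertex algebra of \cite[Definition 2.8]{JKLT1}. For a nonlocal vertex algebra $V$, write
$$Y(u,z)=\sum_{n\in\Z}u_{(n)}z^{-n-1},\qquad \der u=u_{(-2)}\vac,\qquad Y^o(u,z)v=e^{z\der}Y(v,-z)u .$$

\begin{de}
Let $\Bbbk$ be a field with $\C\subset \Bbbk\subset\C((z))$. A subset $U$ of $V$ is \emph{$S$-local over $\Bbbk$} if for any $u,v\in U$ there are finitely many $u_i,v_i\in U$ and $f_i\in \Bbbk$ with
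\begin{equation}\label{eq:S}
Y(u,z)v=\sum_i f_i(z)Y^o(u_i,z)v_i .
\end{equation}
\end{de}

By \cite{Li1}, relation \eqref{eq:S} is equivalent to the $S$-Jacobi identity with the same data. Thus $V$ is a \emph{weak quantum vertex algebra} exactly when it is $S$-local over $\C((z))$. For this it is enough that a generating subset be $S$-local over $\C((z))$ \cite[Proposition 2.6]{LTW}. Taking a residue in the $S$-Jacobi identity, we see that \eqref{eq:S} implies
\begin{equation}\label{eq:Sk}
(z_1-z_2)^kY(u,z_1)Y(v,z_2)=\sum_i(z_1-z_2)^kf_i(-z_2+z_1)Y(v_i,z_2)Y(u_i,z_1)
\end{equation}
for every $k\in\N$ with $z^kY(u,z)v\in V[[z]]$.

For a vector space $W$, set $\E^{(n)}(W)=\Hom(W,W((x_1,\dots,x_n)))$ and $\E(W)=\Hom(W,W((x)))$. A sequence $a_1,\dots,a_n$ in $\E(W)$ is \emph{quasi compatible} if
\begin{equation}\label{eq:qc}
\Big(\prod_{i<j}q(x_i,x_j)\Big)a_1(x_1)\cdots a_n(x_n)\in\E^{(n)}(W)
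\end{equation}
for some nonzero $q\in\C((x_1,x_2))$. A subset is quasi compatible if all finite sequences in it are. Note that a product of vertex operators in $x_1,\dots,x_n$, taken in any order and applied to a vector, has only finitely many terms whose exponent is componentwise below a given one. The series with this property form a $\C((x_1,\dots,x_n))$-module, in which we compare differently ordered products.

The $\C((x_1,x_2))$-module $\E^{(2)}(W)$ is torsion free, so it embeds in
$$\M(W)=K\otimes_{\C((x_1,x_2))}\E^{(2)}(W).$$
An element $P\in\M(W)$ is determined by its matrix coefficients $\langle w^*,Pw\rangle\in K$, where $w\in W$, $w^*\in W^*$. Therefore the natural maps
$$\iota_{x_1,x_2}:\M(W)\to\Hom(W,W((x_1))((x_2))),\qquad \pi:\M(W)\to\E(W)((z))$$
are injective, and so is $\iota_{x_2,x_1}$. For a quasi compatible pair $(a,b)$, let $[a(x_1)b(x_2)]$ be the element of $\M(W)$ which $\iota_{x_1,x_2}$ sends to $a(x_1)b(x_2)$. Interchanging the variables gives $[a(x_2)b(x_1)]$. In this notation, the operation of \cite{Li4} reads
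$$\YE(a,z)b=\pi[a(x_1)b(x_2)].$$

A \emph{$\phi$-coordinated quasi $V$-module} is a space $W$ with a linear map $V\to\E(W)$, $u\mapsto Y_W(u,x)=u(x)$, such that $\vac(x)=1_W$, every pair $(u(x),v(x))$ is quasi compatible, and
\begin{equation}\label{eq:mod}
\pi[u(x_1)v(x_2)]=Y_W(Y(u,z)v,x).
\end{equation}
The word ``quasi'' is dropped if $q$ can always be taken to be a power of $x_1-x_2$. The kernel of $Y_W$ is an ideal, and $W$ is \emph{faithful} if it is zero. We shall use the following theorem of \cite{Li4} (see \cite[Theorem 2.13]{JKLT1}). A quasi compatible $\YE$-closed subspace of $\E(W)$ containing $1_W$ is a nonlocal vertex algebra with $W$ as a faithful $\phi$-coordinated quasi module, and every quasi compatible subset $U$ lies in a smallest such subspace $\gen U$. These subspaces are called the \emph{nonlocal vertex subalgebras} of $\E(W)$.

\begin{lem}\label{lem:opp}
Let $W$ be a $\phi$-coordinated quasi $V$-module. For $u,v\in V$,
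$$\pi[v(x_2)u(x_1)]=Y_W(Y^o(u,z)v,x).$$
\end{lem}

\begin{proof}
Let $\tau$ interchange $x_1$ and $x_2$. Since $e^{z\nabla_2}=e^{z\Delta}e^{-z\nabla_1}$, we have $\pi(\tau P)=e^{z\nabla}\big((\pi P)|_{z\mapsto-z}\big)$ for $P$ in $\C((x_1,x_2))$ or $\E^{(2)}(W)$, and hence for $P\in\M(W)$. Take $P=[v(x_1)u(x_2)]$, and use the identity $Y_W(\der u,x)=\nabla Y_W(u,x)$, which follows from \eqref{eq:mod} with $v=\vac$.
\end{proof}

From now on, \emph{we fix a $\kf$-linear map $\sigma:\C((z))\to\kf$ with $\sigma(1)=1$}. The next lemma is an instance of the linear disjointness of constants \cite{Kol}.

\begin{lem}\label{lem:descent}
Let $P_i\in\M(W)$ and $f_i\in\C((z))$ be finitely many elements with $\sum_if_i\,\pi(P_i)=0$. Then $\sum_i\wh{\sigma f_i}\,P_i=0$.
\end{lem}

\begin{proof}
Passing to matrix coefficients, we may assume $P_i\in K$. Let $c_1,\dots,c_n$ be a basis of the $\kf$-span of the $f_i$. We claim that the $c_j$ are linearly independent over $\pi(K)$. If not, take a nontrivial relation $\sum_jc_j\pi(h_j)=0$ with the fewest nonzero terms, normalized so that some $h_j$ equals $1$. Applying $\nabla$ gives the shorter relation $\sum_jc_j\pi(\Delta h_j)=0$. Hence all $\Delta h_j$ vanish and all $\pi(h_j)$ lie in $\kf$, a contradiction.

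Write $f_i=\sum_jf_{ij}c_j$ with $f_{ij}\in\kf$. The claim gives $\sum_i\wh{f_{ij}}P_i=0$ for each $j$. Multiply by $\wh{\sigma c_j}$ and sum over $j$.
\end{proof}

\begin{prop}\label{prop:descent}
Let $W$ be a $\phi$-coordinated quasi module for a nonlocal vertex algebra $V$. Suppose that \eqref{eq:S} holds with arbitrary $f_i\in\C((z))$. Then
\begin{equation}\label{eq:W}
[u(x_1)v(x_2)]=\sum_i\wh{\sigma f_i}\,[v_i(x_2)u_i(x_1)].
\end{equation}
If $W$ is faithful, then \eqref{eq:S} also holds with $\sigma f_i$ in place of $f_i$.
\end{prop}

\begin{proof}
By \eqref{eq:mod} and Lemma \ref{lem:opp}, we have $\pi[u(x_1)v(x_2)]=\sum_if_i\,\pi[v_i(x_2)u_i(x_1)]$. Lemma \ref{lem:descent} gives \eqref{eq:W}. For the last assertion, apply $\pi$ to \eqref{eq:W}.
\end{proof}

\begin{coro}\label{coro:nec}
A weak quantum vertex algebra with a faithful $\phi$-coordinated quasi module is $S$-local over $\kf$. The same holds for a simple one with a nonzero $\phi$-coordinated quasi module.
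\end{coro}

\begin{rem}
The braiding of a nondegenerate quantum vertex algebra is determined by \eqref{eq:S} (see \cite{EK,Li1}). In the situation of Corollary \ref{coro:nec}, its matrix entries therefore lie in $\kf$. For example, as $\C(z)\cap\C(e^z)=\C$, a simple nondegenerate quantum vertex algebra whose braiding is rational in $z$ and not constant has no nonzero $\phi$-coordinated quasi module for $\phi=xe^z$.
\end{rem}

\subsection{The general construction and its converse}

\begin{de}\label{de:local}
A subset $U$ of $\E(W)$ is \emph{quasi $S_\phi$-local} if for any $a,b\in U$ there are finitely many $a_i,b_i\in U$, $h_i\in K^\Delta$ and a nonzero $q\in\C[[x_1,x_2]]$ with
\begin{equation}\label{eq:local}
q(x_1,x_2)a(x_1)b(x_2)=q(x_1,x_2)\sum_i\iota_{x_2,x_1}(h_i)\,b_i(x_2)a_i(x_1).
\end{equation}
\end{de}

If $\Psi$ and $\psi$ are as in the introduction, then $\pi(\Psi)=\psi$. Hence $\C(\Psi)\subset K^\Delta$, and the quasi $(\phi,S)$-local subsets of \cite{JKLT1} are quasi $S_\phi$-local. The coefficient of $z$ in $\pi(\Psi)=\psi$ also gives $1/p(x)=(\partial_{x_1}\Psi)(x,x)$, a Laurent polynomial. The main result of this section is the following.

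\begin{thm}\label{thm:main}
For a subset $U$ of $\E(W)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $U$ is quasi $S_\phi$-local;
\item[(b)] $U$ is quasi compatible, and it is $S$-local over $\kf$ in $\gen U$;
\item[(c)] $U$ is quasi compatible, and it is $S$-local over $\C((z))$ in $\gen U$.
\end{enumerate}
When they hold, $\gen U$ is a weak quantum vertex algebra. In particular, a nonlocal vertex subalgebra of $\E(W)$ is a weak quantum vertex algebra if and only if it is quasi $S_\phi$-local.
\end{thm}

\begin{proof}
Assume (a). Enlarging $q$ in \eqref{eq:local}, we may suppose that all $qh_i$ are power series. Take $a_1,\dots,a_n\in U$ and $1\le j\le n$, and use \eqref{eq:local} repeatedly to move the factor in $x_j$ to the right. After multiplication by suitable nonzero power series $q_{jl}(x_j,x_l)$, $l>j$, the product $a_1(x_1)\cdots a_n(x_n)$ becomes a $\C[[x_1,\dots,x_n]]$-linear combination of products whose last factor is in $x_j$. Applied to a vector, it is then lower truncated in $x_j$. So \eqref{eq:qc} holds with $q$ the product of all the $q_{jl}$, and $U$ is quasi compatible.

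For a quasi compatible $U$, the existence of $q$ in \eqref{eq:local} is equivalent to
$$[a(x_1)b(x_2)]=\sum_ih_i[b_i(x_2)a_i(x_1)].$$
Applying $\pi$ and Lemma \ref{lem:opp}, we see that (a) implies (b). Clearly (b) implies (c), and (c) implies (a) by Proposition \ref{prop:descent}. Under (c), $\gen U$ is a weak quantum vertex algebra by \cite[Proposition 2.6]{LTW}. The last assertion is the case $U=\gen U$.
\end{proof}

The theorem does not yet exclude that generators with some other exchange function always generate a weak quantum vertex algebra, since \eqref{eq:S} might hold with $u_i,v_i$ outside $U$. We now exclude this.

\begin{prop}\label{prop:sharp}
Let $g=g_1/g_2\in K\setminus K^\Delta$, with $g_1,g_2\in\C[[x_1,x_2]]$. There exist a vector space $W$ and $a,b\in(\End W)[[x]]$ with
$$a(x_1)a(x_2)=b(x_1)b(x_2)=0,\qquad g_2\,a(x_1)b(x_2)=g_1\,b(x_2)a(x_1),$$
such that $\gen{a,b}$ is not a weak quantum vertex algebra.
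\end{prop}

\begin{proof}
Let $W$ have a basis $w,w_i',w_j'',w_{ij}$ $(i,j\in\N)$, and set $H=\sum w_{ij}x_1^ix_2^j$. Define $a$ on $w$ and the $w''_j$, and $b$ on $w$ and the $w_i'$, by
\begin{gather*}
a(x)w=\sum_iw_i'x^i,\qquad b(x)w=\sum_jw''_jx^j,\\
a(x_1)b(x_2)w=g_1H,\qquad b(x_2)a(x_1)w=g_2H .
\end{gather*}
Let them kill the other basis vectors. The stated relations hold, and all products of three factors vanish. Since $\YE(u,z)v=(e^{z\nabla}u)v$ on $(\End W)((x))$, the algebra $\gen{a,b}$ is spanned by
$$1_W,\qquad \nabla^ia,\qquad \nabla^jb,\qquad (\nabla^ia)(\nabla^jb),\qquad(\nabla^jb)(\nabla^ia).$$

Suppose that it is a weak quantum vertex algebra. By Theorem \ref{thm:main},
$$[a(x_1)b(x_2)]=\sum_kh_k[v_k(x_2)u_k(x_1)],$$
with $h_k\in K^\Delta$ and with $u_k,v_k$ in this list. For $s\in\C[x_1,x_2]$, let $w_s^*$ be the functional which sends $H$ to $s$ and kills $w,w_i',w_j''$. Take the matrix coefficient $\langle w_s^*,\cdot\,w\rangle$ of the last identity. If $s$ is divisible by $(x_1-x_2)^N$ for a sufficiently large fixed $N$, the terms in which $u_k$ or $v_k$ is quadratic contribute zero. For these $s$ we obtain
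$$g_1s=L(g_2s)+L'\tau(g_1s),$$
where $\tau$ interchanges the variables and $L,L'$ are $K^\Delta$-linear combinations of the $\nabla_1^i\nabla_2^j$. Thus $L_1=(g-L)\circ g_2(x_1-x_2)^N$ agrees on $\C[x_1,x_2]$ with $L_2\tau$, for a differential operator $L_2$ with coefficients in $K$.

The operation $T\mapsto T\circ x_1-x_2\circ T$ sends $L_2\tau$ to $[L_2,x_2]\tau$, so some power of it kills $L_2\tau$. On a nonzero differential operator, it multiplies the principal symbol by $x_1-x_2$. Hence $L_1=0$. Then $g=L(1)\in K^\Delta$, a contradiction.
\end{proof}

\begin{rem}
A nonconstant rational function of $x_1/x_2$ lies in $K^\Delta$ only if $p(x_1)/x_1=p(x_2)/x_2$. So the associates $xe^{\lambda z}$ are the only ones for which the construction admits such an exchange function.
\end{rem}

\section{$(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi modules}

In this section we prove a commutator formula (Theorem \ref{thm:comm}), and we find the conditions which a faithful equivariant quasi module imposes on a weak quantum vertex algebra.

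We recall the definitions from \cite{JKLT1}. Let $\chi,\chi_\phi$ be linear characters of a group $G$ with $p(\chi_\phi(g)x)=\chi(g)^{-1}\chi_\phi(g)p(x)$ for $g\in G$. Put $\Gamma=\chi_\phi(G)$, and let $\C_\Gamma[x]$ be the set of monic polynomials with all roots in $\Gamma$. A \emph{$(G,\chi)$-module nonlocal vertex algebra} is a nonlocal vertex algebra $V$ with a representation $R$ of $G$ which fixes $\vac$ and satisfies $R(g)Y(v,x)R(g)^{-1}=Y(R(g)v,\chi(g)x)$. A $\phi$-coordinated quasi $V$-module $W$ is \emph{$(G,\chi_\phi)$-equivariant} if $Y_W(R(g)v,x)=Y_W(v,\chi_\phi(g)^{-1}x)$ for all $g$ and $v$, and if for any $u,v\in V$ there is $q\in\C_\Gamma[x]$ with $q(x_1/x_2)u(x_1)v(x_2)\in\E^{(2)}(W)$.

For $c\in\Gamma$, choose $g\in G$ with $\chi_\phi(g)=c$ and put $u^c=R(g)^{-1}u$. On an equivariant quasi module we have $u^c(x)=u(cx)$. For $P\in\M(W)$, put $\pi_c(P)=\pi(P(cx_1,x_2))$. Then
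\begin{equation}\label{eq:pic}
\pi_c[u(x_1)v(x_2)]=Y_W(Y(u^c,z)v,x).
\end{equation}
For a polynomial $q$, the series $\pi_c(q(x_1/x_2))\in F[[z]]$ has constant term $q(c)$. Hence
\begin{equation}\label{eq:reg}
q(x_1/x_2)P\in\E^{(2)}(W)\text{ and }q(c)\ne0\quad\Longrightarrow\quad\pi_c(P)\in\E(W)[[z]].
\end{equation}

The following formula goes in the direction opposite to \cite[Theorem 2.21]{JKLT1}, from the algebra to its modules. In a weak quantum vertex algebra it applies to every pair $u,v$.

\begin{thm}\label{thm:comm}
Let $W$ be a $(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi $V$-module. Suppose that \eqref{eq:S} holds with arbitrary $f_i\in\C((z))$. Then
\begin{align*}
&Y_W(u,x_1)Y_W(v,x_2)-\sum_i\iota_{x_2,x_1}(\wh{\sigma f_i})\,Y_W(v_i,x_2)Y_W(u_i,x_1)\\
&\qquad=\sum_{c\in\Gamma}\sum_{n\ge0}Y_W\big((u^c)_{(n)}v,x_2\big)\frac1{n!}\nabla_2^n\left(p(x_2)x_2^{-1}\delta\Big(\frac{cx_2}{x_1}\Big)\right),
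\end{align*}
where only finitely many terms are nonzero.
\end{thm}

\begin{proof}
Finiteness follows from \eqref{eq:pic} and \eqref{eq:reg}. Let $P=[u(x_1)v(x_2)]$. By Proposition \ref{prop:descent}, the left side is $(\iota_{x_1,x_2}-\iota_{x_2,x_1})P$. Set
$$\Lambda_n(x_1,x_2)=\frac1{n!}\nabla_2^n\frac{p(x_1)}{x_1-x_2},\qquad
P'=\sum_{c,n}Y_W\big((u^c)_{(n)}v,x_2\big)\Lambda_n(x_1/c,x_2).$$
The right side is $(\iota_{x_1,x_2}-\iota_{x_2,x_1})P'$ (cf.\ \cite[Corollary 2.6]{JKLT1}). So it suffices to show that $Q=P-P'$ lies in $\E^{(2)}(W)$.

We have $\pi(\Lambda_0)\in z^{-1}+F[[z]]$ and $\pi\nabla_2=(\nabla-\partial_z)\pi$, so $\pi(\Lambda_n)\in z^{-n-1}+F[[z]]$. With \eqref{eq:pic} and \eqref{eq:reg}, this gives $\pi_c(Q)\in\E(W)[[z]]$ for every $c\in\Gamma$. Choose $q\in\C_\Gamma[x]$ of least degree with $q(x_1/x_2)Q\in\E^{(2)}(W)$. If $q(c)=0$, then $\pi_c(q(x_1/x_2)Q)$ has zero constant term. This means that $q(x_1/x_2)Q$ vanishes at $x_1=cx_2$. It is then divisible by $x_1/x_2-c$ in $\E^{(2)}(W)$, contrary to the choice of $q$. Thus $q=1$.
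\end{proof}

If $V$ has a faithful equivariant quasi module, then $\ker\chi_\phi$ acts trivially on $V$. For this reason, \emph{from now on we take $G=\Gamma\subset\C^\times$, with $\chi_\phi$ the inclusion}. We first show that a nontrivial $\chi$ is very restrictive. The density argument below is the one used in \cite{Li2} to prove nondegeneracy.

\begin{prop}\label{prop:chi}
Let $V$ be a $(\Gamma,\chi)$-module weak quantum vertex algebra of countable dimension which is irreducible as a $V$-module. If $\chi\ne1$ and $V$ has a nonzero equivariant $\phi$-coordinated quasi module $W$, then $V$ is $S$-local over $\C$.
\end{prop}

\begin{proof}
As $V$ is simple, $W$ is faithful. Consider the map
$$F\otimes V\otimes W\to W((x)),\qquad h\otimes u\otimes w\mapsto h(x)u(x)w .$$
By \eqref{eq:mod}, its kernel is stable under all the operators $1\otimes v_{(n)}\otimes1$. If it were nonzero, then by Schur's lemma and the density theorem it would meet $F\otimes\vac\otimes W$ nontrivially, which is impossible. So the map is injective.

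It follows that $h\otimes v\otimes u\mapsto h[v(x_2)u(x_1)]$ is injective on $K\otimes V\otimes V$. Indeed, suppose $\sum_{j,k}h_{jk}v_j(x_2)u_k(x_1)=0$ with $h_{jk}\in\C[[x_1,x_2]]$, where the $v_j$ are linearly independent and so are the $u_k$. Apply this to $w\ne0$. The first injectivity, used for each power of $x_1$, gives $\sum_kh_{jk}u_k(x_1)w=0$ for every $j$. Used again for each power of $x_2$, it gives $h_{jk}=0$.

Now let $u,v\in V$. By Proposition \ref{prop:descent}, $[u(x_1)v(x_2)]=\sum_ih_i[v_i(x_2)u_i(x_1)]$ with $h_i\in K^\Delta$, and we may take the $v_i\otimes u_i$ linearly independent. Replace $x_1$ by $cx_1$, where $\chi(c)\ne1$, and compare with Proposition \ref{prop:descent} for the pair $(u^c,v)$. By injectivity, $h_i(cx_1,x_2)\in K^\Delta$, that is, $(\chi(c)\nabla_1+\nabla_2)h_i=0$. As also $\Delta h_i=0$, each $h_i$ is constant. Applying $\pi$ gives \eqref{eq:S} with constant coefficients.
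\end{proof}

\emph{In the rest of the paper we assume $\chi=1$}, so that
\begin{equation}\label{eq:pc}
p(cx)=cp(x)\qquad\text{for }c\in\Gamma,
\end{equation}
and $\Gamma$ acts on $V$ by automorphisms. We then speak of $\Gamma$-module nonlocal vertex algebras. This covers $\Gamma=1$ with any $\phi$, and $\phi=xe^z$ with any $\Gamma$. If $\Gamma$ is infinite, \eqref{eq:pc} forces $p(x)=\lambda x$.

The substitution $x_1\mapsto cx_1$ now commutes with $\Delta$, so $\Gamma$ acts on $\kf$ by $f^c=\pi_c(\wh f\,)$. In the notation of the proof of Theorem \ref{thm:field}, uniqueness gives $y(cx)=cy(x)$ and $t(cx)=t(x)$. Hence $c$ acts by $e^{\lambda z}\mapsto ce^{\lambda z}$ if $m=1$, and trivially otherwise. In particular, for each $f\in\kf$ we have $f^c\in\C[[z]]$ for all but finitely many $c\in\Gamma$.

\begin{de}
A $\Gamma$-module nonlocal vertex algebra $V$ is \emph{$\phi$-admissible} if the following hold for any $u,v\in V$:
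\begin{enumerate}
\item[(A1)] $Y(u^c,z)v\in V[[z]]$ for all but finitely many $c\in\Gamma$;
\item[(A2)] there are finitely many $u_i,v_i\in V$ and $f_i\in\kf$ such that
$$Y(u^c,z)v=\sum_if_i^c(z)Y^o(u_i^c,z)v_i\qquad\text{for all }c\in\Gamma .$$
\end{enumerate}
\end{de}

For $\Gamma=1$, this just says that $V$ is $S$-local over $\kf$.

\begin{prop}\label{prop:adm}
A $\Gamma$-module weak quantum vertex algebra with a faithful equivariant $\phi$-coordinated quasi module is $\phi$-admissible, and so are its $\Gamma$-equivariant homomorphic images.
\end{prop}

\begin{proof}
Condition (A1) follows from \eqref{eq:pic} and \eqref{eq:reg}. For (A2), apply $\pi_c$ to \eqref{eq:W}. Both conditions pass to equivariant images.
\end{proof}

\section{Realization of weak quantum vertex algebras by vertex operators}

In this section we prove the converse of Proposition \ref{prop:adm}. We first write a $\phi$-admissible algebra as a quotient of a nonlocal vertex algebra of vertex operators, and we then enlarge the latter until it is quasi $S_\phi$-local.

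\subsection{Covers}

We shall use three standard consequences of weak associativity (cf.\ \cite{LL,Li1}):
\begin{enumerate}
\item[(N1)] A nonlocal vertex algebra generated by $U$ is spanned by the coefficients of the series $Y(u_1,z_1)\cdots Y(u_n,z_n)\vac$ with $u_i\in U$.
\item[(N2)] Each $u_{(k)}v_{(l)}w$ is a linear combination of vectors $(u_{(r)}v)_{(s)}w$.
\item[(N3)] A linear map $\theta$ between nonlocal vertex algebras is a homomorphism if $\theta(\vac)=\vac$ and $\theta(u_{(n)}v)=\theta(u)_{(n)}\theta(v)$ for all $u$ in a generating set and all $v$, $n$.
\end{enumerate}

Let $\Gamma$ act on $\E(W)$ by $a^c(x)=a(cx)$. A sequence or a subset in $\E(W)$ is \emph{$\Gamma$-quasi compatible} if the multiplier in \eqref{eq:qc} can be taken of the form $\prod_{i<j}q(x_i/x_j)$ with $q\in\C_\Gamma[x]$. By \cite[Theorem 3.11]{JKLT1} and its proof, if $U$ is $\Gamma$-stable and $\Gamma$-quasi compatible, then so is $\gen U$, the group $\Gamma$ acts on it by automorphisms, and $W$ is an equivariant $\phi$-coordinated quasi module. (For infinite $\Gamma$ this is stated there with $\lambda=1$; the factor $\lambda$ only rescales $z$.)

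\begin{de}
A \emph{cover} of a $\Gamma$-module nonlocal vertex algebra $V$ is a triple $(W,A,\theta)$, where $A$ is a $\Gamma$-stable, $\Gamma$-quasi compatible nonlocal vertex subalgebra of $\E(W)$, and $\theta:A\to V$ is a surjective $\Gamma$-equivariant homomorphism.
\end{de}

By a \emph{word} we mean a finite sequence of elements of $V$.

\begin{lem}\label{lem:poles}
Let $V$ be $\phi$-admissible. One can attach a polynomial $q_\bv\in\C_\Gamma[x]$ to each word $\bv$ of length at least two, so that for all $v_1,\dots,v_n\in V$ and $c_1,\dots,c_n\in\Gamma$,
\begin{equation}\label{eq:poles}
\prod_{i<j}(z_i-z_j)^{k_{ij}}\;Y(v_1^{c_1},z_1)\cdots Y(v_n^{c_n},z_n)\vac\in V[[z_1,\dots,z_n]],
\end{equation}
where $k_{ij}$ is the multiplicity of $c_i/c_j$ as a root of $q_{(v_i,\dots,v_j)}$.
\end{lem}

\begin{proof}
For each pair $(u,v)$, fix data $u'_l,v'_l,f_l$ as in (A2). Since $\Gamma$ acts by automorphisms,
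\begin{equation}\label{eq:cd}
Y(u^c,z)v^{d}=\sum_lf_l^{c/d}(z)Y^o\big((u'_l)^c,z\big)(v'_l)^{d}\qquad(c,d\in\Gamma).
\end{equation}
By (A1), and since almost all $f_l^c$ are power series, there is $r_{u,v}\in\C_\Gamma[x]$ with the following property: if $k$ is the multiplicity of $c/d$ as a root of $r_{u,v}$, then $z^kY(u^c,z)v^d$ and all $z^kf_l^{c/d}$ are power series. With this $k$, the relation \eqref{eq:Sk} attached to \eqref{eq:cd} holds and has power series coefficients.

Given $\bv=(v_1,\dots,v_n)$, put $T_1=\{v_1\}$. Let $T_j$ be the finite set of all vectors $u'_l$ attached to the pairs $(u,v_j)$ with $u\in T_{j-1}$. Define $q_\bv=\prod_{u\in T_{n-1}}r_{u,v_n}$. For each $i$, the factor $\prod_{j>i}(z_i-z_j)^{k_{ij}}$ in \eqref{eq:poles} then allows us to move the vertex operator in $z_i$ step by step to the right end, where it acts on $\vac$. Hence the series has no negative powers of $z_i$.
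\end{proof}

We also need the $n$-variable form of \cite[Lemma 4.7]{Li4}.

\begin{lem}\label{lem:npoint}
Let $a_1,\dots,a_n$ lie in a nonlocal vertex subalgebra $A$ of $\E(W)$. Let $q_{ij}$ be nonzero polynomials such that, for every $s$, the series $P_s=\prod_{s\le i<j}q_{ij}(x_i,x_j)\,a_s(x_s)\cdots a_n(x_n)$ lies in $\Hom(W,W((x_s,\dots,x_n)))$. Then
$$\prod_{i<j}q_{ij}(\phi(x,z_i),\phi(x,z_j))\;\YE(a_1,z_1)\cdots\YE(a_n,z_n)1_W=P_1|_{x_i=\phi(x,z_i)} .$$
\end{lem}

\begin{proof}
The case $n=1$ is the definition. Let $B(x)=P_2|_{x_j=\phi(x,z_j)}$. By induction, $B$ is given by the formula for $a_2,\dots,a_n$, so its coefficients in $z_2,\dots,z_n$ lie in the $F$-span of $A$. We have $P_1=\prod_{j\ge2}q_{1j}(x_1,x_j)\,a_1(x_1)P_2$, and hence
$$\prod_{j\ge2}q_{1j}(x_1,\phi(x_2,z_j))\;[a_1(x_1)B(x_2)]=P_1\big(x_1,\phi(x_2,z_2),\dots,\phi(x_2,z_n)\big)$$
in $\M(W)[[z_2,\dots,z_n]]$. Apply $\pi$ with $z=z_1$, and use the $F$-linearity of $\YE(a_1,z_1)$.
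\end{proof}

\begin{prop}\label{prop:cover}
Every $\phi$-admissible $V$ has a cover.
\end{prop}

\begin{proof}
Let $\bar q_\bv(x_1,x_2)=x_2^{\deg q_\bv}q_\bv(x_1/x_2)$. For a word $\bv=(v_1,\dots,v_n)$, let $W_\bv=\C[y_1,\dots,y_n]$, with one variable for each letter. Set $W=\bigoplus_\bv W_\bv$, and let $w_0=1$ in the summand of the empty word. For $u\in V$, write $W_{(u,v_1,\dots,v_n)}=W_\bv[y_0]$, where $y_0$ is the variable of the new letter. Define $\tilde u\in\E(W)$ by
$$\tilde u(x)w=e^{xy_0}\prod_{j=1}^n\bar q_{(u,v_1,\dots,v_j)}(x,\partial_{y_j})^{-1}w\in W_{(u,v_1,\dots,v_n)}((x))\qquad(w\in W_\bv).$$
Here the inverses are expanded in nonnegative powers of the locally nilpotent operators $\partial_{y_j}$.

For $\bu=(u_1,\dots,u_n)$, put $Q_\bu=\prod_{i<j}\bar q_{(u_i,\dots,u_j)}(x_i,x_j)$, and now let $y_i$ denote the variable of $u_i$. Since $\partial_{y_j}$ acts on $e^{x_jy_j}$ as multiplication by $x_j$, for any word $\bv$ and $w\in W_\bv$ we have
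\begin{equation}\label{eq:free}
Q_\bu\,\tilde u_1(x_1)\cdots\tilde u_n(x_n)w=e^{x_1y_1+\dots+x_ny_n}\,w',
\end{equation}
where $w'\in W_\bv[x_1^{\pm1},\dots,x_n^{\pm1}]$, and $w'=1$ if $w=w_0$. Thus the set of all $\tilde u^c$ $(u\in V,\ c\in\Gamma)$ is $\Gamma$-stable and $\Gamma$-quasi compatible. Let $A$ be the algebra it generates.

Let $\bc=(c_1,\dots,c_n)\in\Gamma^n$. The series $c_i\phi(x,z_i)-\gamma c_j\phi(x,z_j)$ is a unit of $F[[z_i,z_j]]$ if $\gamma\ne c_i/c_j$, and it is $z_i-z_j$ times a unit otherwise. Therefore
$$Q_\bu\big(c_1\phi(x,z_1),\dots,c_n\phi(x,z_n)\big)=E\prod_{i<j}(z_i-z_j)^{k_{ij}},$$
where $E$ is a unit of $F[[z_1,\dots,z_n]]$ and the $k_{ij}$ are those of Lemma \ref{lem:poles} for $\bu,\bc$. By Lemma \ref{lem:npoint}, we can write
$$\prod_{i<j}(z_i-z_j)^{k_{ij}}\;\YE(\tilde u_1^{c_1},z_1)\cdots\YE(\tilde u_n^{c_n},z_n)1_W=\sum_{\bl\in\N^n}a_{\bu,\bc,\bl}\,z^\bl$$
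with $a_{\bu,\bc,\bl}\in A$. These elements span $A$ by (N1).

We claim that they are linearly independent. By Lemma \ref{lem:npoint} and \eqref{eq:free},
$$\sum_\bl a_{\bu,\bc,\bl}(x)w_0\,z^\bl=E^{-1}e^{x\sum_ic_iy_i}\exp\Big(\sum_ic_i(\phi(x,z_i)-x)y_i\Big).$$
As $\phi(x,z)-x=p(x)z+\cdots$, the vector $a_{\bu,\bc,\bl}(x)w_0\in W_\bu((x))$ is $e^{x\sum c_iy_i}$ times an element of $F[y_1,\dots,y_n]$ whose top degree part is a nonzero multiple of $y^\bl$. So these vectors are independent for fixed $\bu,\bc$. Different $\bc$ give different joint generalized eigenspaces of the $F$-linear operators $\partial_{y_i}$, and different $\bu$ give different summands of $W$. This proves the claim.

Define $\theta(a_{\bu,\bc,\bl})$ to be the coefficient of $z^\bl$ in the series \eqref{eq:poles} for $\bu,\bc$. Cancelling $\prod(z_i-z_j)^{k_{ij}}$ in $V((z_1))\cdots((z_n))$, we get
$$\theta\big(\YE(\tilde u_1^{c_1},z_1)\cdots\YE(\tilde u_n^{c_n},z_n)1_W\big)=Y(u_1^{c_1},z_1)\cdots Y(u_n^{c_n},z_n)\vac .$$
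By (N1) and (N3), $\theta$ is a homomorphism. Since $\theta(\tilde u^c)=u^c$, it is surjective and equivariant.
\end{proof}

\subsection{The realization theorem}

In a cover, the exchange relations of $V$ hold only modulo $\ker\theta$. The next lemma writes each error term as a product of two new vertex operators, in the reversed order. When $W$ is a given direct summand of a larger space, we extend operators on $W$ by zero. This respects the operation $\YE$.

\begin{lem}\label{lem:factor}
Let $(W,A,\theta)$ be a cover of $V$, and put $I=\ker\theta$. Let $D_j\in\M(W)$ $(j\in J)$ be $\C((x_1,x_2))$-linear combinations of elements $[a(x_1)b(x_2)]$ and $[b(x_2)a(x_1)]$ with $a,b\in A$. Assume that $\pi_c(D_j)\in I((z))$ for all $j\in J$ and $c\in\Gamma$. Then there is a cover $(W',A',\theta')$ with
$$W'=W\oplus\bigoplus_{j\in J}W_j,\qquad A\subset A',\qquad \theta'|_A=\theta,$$
and there are $\alpha_j,\beta_j\in A'$ with $D_j=[\beta_j(x_2)\alpha_j(x_1)]$.
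\end{lem}

\begin{proof}
For $w\in W$, consider $\iota_{x_0,x}D_j(x,x_0)w\in W((x_0))((x))$. Let $W_j\subset W((x_0))$ be the span of the coefficients of the powers of $x$ in all these series. Define $\alpha_j,\beta_j\in\E(W')$ by
$$\alpha_j(x)w=\iota_{x_0,x}D_j(x,x_0)w\in W_j((x)),\qquad \beta_j(x)\xi=\xi(x)\in W((x))$$
for $w\in W$ and $\xi=\xi(x_0)\in W_j$, and by zero on the other summands. Then
$$\beta_j(x_2)\alpha_j(x_1)=\iota_{x_2,x_1}D_j .$$
Let $U=A\cup\{\alpha_j^c,\beta_j^c\mid j\in J,\ c\in\Gamma\}$.

\emph{Step 1: $U$ is $\Gamma$-quasi compatible.} A nonzero product $X=X(x_1,\dots,x_n)$ of elements of $U$ maps one summand of $W'$ to one summand, and it kills the others.

Suppose that $X$ goes from $W$ to $W$. Then it is made up of elements of $A$ and of adjacent pairs $\beta_j^d(x_i)\alpha_j^c(x_{i+1})$. Multiplied by a suitable $q(x_i/x_{i+1})$ with $q\in\C_\Gamma[x]$, such a pair becomes a $\C((x_i,x_{i+1}))$-linear combination of products of two elements of $A$, in one order or the other. So the assertion for $X$ follows from the $\Gamma$-quasi compatibility of $A$.

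Suppose that $X$ goes from $W_j$ to $W$. The first case, applied to $X\alpha_j(y)$, gives $q\in\C_\Gamma[x]$ such that for $w\in W$,
$$\prod_iq(x_i/y)\prod_{i<l}q(x_i/x_l)\;X\alpha_j(y)w\in W((x_1,\dots,x_n))((y)).$$
Each $q(x_i/y)$ is invertible in $\C[x_i^{\pm1}]((y))$, so the first product can be omitted. The coefficients of the series $\alpha_j(y)w$ span $W_j$, which proves the assertion for $X$.

Suppose that $X$ ends in $W_j$. The preceding cases apply to $\beta_j(x_0)X$. For $w\in W'$, the series $\beta_j(x_0)Xw$ is just $Xw$, with its coefficients regarded as elements of $W((x_0))$. Hence, for some $q\in\C_\Gamma[x]$ independent of $w$,
$$\prod_iq(x_0/x_i)\prod_{i<l}q(x_i/x_l)\;Xw\in W((x_0))((x_1,\dots,x_n)).$$
Each $q(x_0/x_i)$ is invertible in $\C((x_0))((x_i))$. Cancelling these factors in the space $W((x_0))((x_1))\cdots((x_n))$ completes Step 1.

\emph{Step 2: the extension of $\theta$.} Put $A'=\gen U$. By Lemma \ref{lem:opp}, $e^{z\nabla}\YE(\beta_j,-z)\alpha_j^c=\pi_c(D_j)$. Since $I$ is stable under $\nabla$ and $\Gamma$, all $(\beta_j^d)_{(n)}\alpha_j^c$ lie in $I$. Let $N_j$ be the span of all $(\alpha_j^c)_{(n)}a$ with $a\in A$. As $I$ is an ideal of $A$, (N2) gives $(\beta_j^d)_{(n)}N_j\subset I$.

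Let $e$ and $e_j$ be the projections of $W'$ onto $W$ and $W_j$. We claim that $ebe\in A$ and $e_jbe\in N_j$ for all $b\in A'$. This is true for $b=1_{W'}$. If it is true for $b$, then for $u\in U$ and $n\in\Z$ we have
$$(u_{(n)}b)e=\begin{cases}
u_{(n)}(ebe)\in A&\text{if }u\in A,\\
u_{(n)}(ebe)\in N_j&\text{if }u=\alpha_j^c,\\
u_{(n)}(e_jbe)\in I&\text{if }u=\beta_j^c .
\end{cases}$$
The claim follows by (N1). Define $\theta'(b)=\theta(ebe)$. This map is equivariant, extends $\theta$, sends $1_{W'}$ to $\vac$, and kills all $\alpha_j^c$ and $\beta_j^c$. The three formulas show that $\theta'(u_{(n)}b)=\theta'(u)_{(n)}\theta'(b)$ for $u\in U$. By (N3), $\theta'$ is a homomorphism.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:real}
Let $\Gamma$ be a subgroup of $\C^\times$ satisfying \eqref{eq:pc}. For a $\Gamma$-module nonlocal vertex algebra $V$, the following are equivalent:
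\begin{enumerate}
\item[(a)] $V$ is $\phi$-admissible;
\item[(b)] $V$ is an equivariant homomorphic image of $\gen U$, for some $\Gamma$-stable, $\Gamma$-quasi compatible, quasi $S_\phi$-local subset $U$ of some $\E(W)$;
\item[(c)] $V$ is an equivariant homomorphic image of a $\Gamma$-module weak quantum vertex algebra which has a faithful equivariant $\phi$-coordinated quasi module.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} and \cite[Theorem 3.11]{JKLT1}, (b) implies (c). By Proposition \ref{prop:adm}, (c) implies (a).

Assume (a). We construct covers $(W^r,A^r,\theta^r)$ for $r\in\N$, starting from Proposition \ref{prop:cover}. Given the $r$-th cover and $a,b\in A^r$, apply (A2) to $\theta^r(a)$ and $\theta^r(b)$, and lift the vectors $u_i,v_i$ to $a_i,b_i\in A^r$. By Theorem \ref{thm:field}, there is a nonzero $f\in\kf$ such that $\wh f$ and all $\wh f\,\wh{f_i}$ lie in $\C((x_1,x_2))$. Set
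$$D_{a,b}=\wh f\,\Big([a(x_1)b(x_2)]-\sum_i\wh{f_i}\,[b_i(x_2)a_i(x_1)]\Big).$$
For $c\in\Gamma$, computing in $A^r$, we have
$$\pi_c(D_{a,b})=f^c\Big(Y(a^c,z)b-\sum_if_i^c\,Y^o(a_i^c,z)b_i\Big)\in(\ker\theta^r)((z)).$$
Apply Lemma \ref{lem:factor} to the family of all $D_{a,b}$ to get the next cover. In it,
\begin{equation}\label{eq:new}
[a(x_1)b(x_2)]=\sum_i\wh{f_i}\,[b_i(x_2)a_i(x_1)]+\wh f^{\,-1}[\beta_{a,b}(x_2)\alpha_{a,b}(x_1)].
\end{equation}

Let $W=\bigcup_rW^r$. Extending operators by zero, put $U=\bigcup_rA^r\subset\E(W)$. This set is $\Gamma$-stable and $\Gamma$-quasi compatible, and it is quasi $S_\phi$-local by \eqref{eq:new}. For $a\in A^r$ we have $a_{(n)}1_W=a_{(n)}1_{W^r}$, so $\gen U=\C1_W+U$. The maps $\theta^r$, together with $1_W\mapsto\vac$, give a surjective equivariant homomorphism $\gen U\to V$. (If $1_W$ lies in some $A^r$, it is the vacuum vector of $A^r$, so the definitions agree.) This proves (b).
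\end{proof}

\begin{coro}\label{coro:real}
For any nontrivial associate $\phi$ and any nonlocal vertex algebra $V$, the following are equivalent:
\begin{enumerate}
\item[(a)] $V$ is $S$-local over $\kf$;
\item[(b)] $V$ is a homomorphic image of a weak quantum vertex algebra which has a faithful $\phi$-coordinated module;
\item[(c)] $V$ is a homomorphic image of $\gen U$ for some quasi $S_\phi$-local set $U$.
\end{enumerate}
\end{coro}

\begin{proof}
Theorem \ref{thm:real} with $\Gamma=1$ shows that (a) implies (b) and (c). Each of these implies (a), by Theorem \ref{thm:main} and Corollary \ref{coro:nec}.
\end{proof}

For $\phi=xe^z$, the homomorphic images of the algebras $\gen U$ in (c) are thus exactly the weak quantum vertex algebras of T-type. It remains to decide when the passage to homomorphic images is needed.

\begin{prop}\label{prop:iso}
If $m\le0$, every weak quantum vertex algebra is isomorphic to $\gen U$ for some quasi $S_\phi$-local set $U$. If $m\ge1$, there is a nonzero commutative vertex algebra with no nonzero $\phi$-coordinated quasi module.
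\end{prop}

\begin{proof}
Let $m\le0$, and let $t(x)\in x\C[[x]]$ be as in \eqref{eq:t}. Put $W=V$ and $Y_W(v,x)=Y(v,t(x))$; for $m=0$ this is the change of variable of \cite{Li6}. Substituting $z_i=t(x_i)$ in \eqref{eq:Sk}, with $k$ large, shows that the image $U$ of $Y_W$ is quasi $S_\phi$-local. Since $t(\phi(x,z))=t(x)+z$, the associativity axiom of $V$ turns into \eqref{eq:mod}. The constant term of $Y_W(v,x)\vac$ is $v$, so $Y_W$ is an isomorphism of $V$ onto $U=\gen U$.

Let $m\ge1$, and choose $\mu\in\C\setminus\Z p'(0)$. Let $V=\C[v,v^{-1}]$, with the derivation $\der v=\mu v$ and with $Y(a,z)b=(e^{z\der}a)b$. On a $\phi$-coordinated quasi module we have $\nabla v(x)=\mu v(x)$. If $v(x)w$ were nonzero of order $n$, its lowest coefficient would give $np'(0)=\mu$. So $v(x)=0$. The ideal generated by $v$ contains $\vac$, and hence $W=0$.
\end{proof}

\begin{rem}
For $\phi=xe^z$, no algorithm decides whether a finitely presented commutative vertex algebra has a nonzero $\phi$-coordinated quasi module. To see this, we encode integers by the equation $xy'=ny$, a device from the theory of algebraic differential equations (see \cite{DL}). For $P\in\Z[n_1,\dots,n_k]$, let
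$$V_P=\C[n_1,\dots,n_k,v_1^{\pm1},\dots,v_k^{\pm1}]/(P),\qquad \der n_i=0,\quad\der v_i=n_iv_i .$$
An integer zero $(l_1,\dots,l_k)$ of $P$ gives a one-dimensional module, with $n_i(x)=l_i$ and $v_i(x)=x^{l_i}$. Conversely, on a nonzero quasi module the operators $N_i=n_i(x)$ are constant, and \eqref{eq:mod} shows that they commute with all vertex operators and satisfy $P(N_1,\dots,N_k)=0$. On each nonzero submodule, $v_i(x)$ is nonzero and $x\partial_xv_i(x)=N_iv_i(x)$, so $N_i$ has an integer eigenvalue there. Passing to eigenspaces one after another, we find an integer zero of $P$. The assertion now follows from the unsolvability of Hilbert's tenth problem \cite{M}.
\end{rem}

\begin{thebibliography}{JKLT3}

\bibitem[CLTW]{CLTW}
F. Chen, X. Liao, S. Tan and Q. Wang, $(G,\chi_\phi)$-equivariant $\phi$-coordinated modules for vertex algebras, arXiv:2103.10038.

\bibitem[DL]{DL}
J. Denef and L. Lipshitz, Power series solutions of algebraic differential equations, {\em Math. Ann.} {\bf 267} (1984), 213--238.

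\bibitem[EK]{EK}
P. Etingof and D. Kazhdan, Quantization of Lie bialgebras, V, {\em Selecta Math. (N.S.)} {\bf 6} (2000), 105--130.

\bibitem[JKLT1]{JKLT1}
N. Jing, F. Kong, H. Li and S. Tan, $(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi modules for nonlocal vertex algebras, arXiv:2008.05982.

\bibitem[JKLT2]{JKLT2}
N. Jing, F. Kong, H. Li and S. Tan, Deforming vertex algebras by vertex bialgebras, arXiv:2101.01464.

\bibitem[JKLT3]{JKLT3}
N. Jing, F. Kong, H. Li and S. Tan, Twisted quantum affine algebras and equivariant $\phi$-coordinated modules for quantum vertex algebras, arXiv:2212.01895.

\bibitem[Kol]{Kol}
E. R. Kolchin, {\em Differential Algebra and Algebraic Groups}, Academic Press, New York, 1973.

\bibitem[Kon]{Kon}
F. Kong, Quantum affine vertex algebra at root of unity, arXiv:2604.04666.

\bibitem[Koz]{Koz}
S. Ko\v{z}i\'c, On the quantum affine vertex algebra associated with trigonometric $R$-matrix, arXiv:1908.06517.

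\bibitem[LL]{LL}
J. Lepowsky and H. Li, {\em Introduction to Vertex Operator Algebras and Their Representations}, Progress in Math. {\bf 227}, Birkh\"auser, Boston, 2004.

\bibitem[Li1]{Li1}
H. Li, Nonlocal vertex algebras generated by formal vertex operators, {\em Selecta Math. (N.S.)} {\bf 11} (2005), 349--397.

\bibitem[Li2]{Li2}
H. Li, Constructing quantum vertex algebras, {\em Internat. J. Math.} {\bf 17} (2006), 441--476.

\bibitem[Li3]{Li3}
H. Li, Quantum vertex $\mathbb{F}((t))$-algebras and their modules, {\em J. Algebra} {\bf 324} (2010), 2262--2304.

\bibitem[Li4]{Li4}
H. Li, $\phi$-coordinated quasi-modules for quantum vertex algebras, {\em Commun. Math. Phys.} {\bf 308} (2011), 703--741.

\bibitem[Li5]{Li5}
H. Li, $G$-equivariant $\phi$-coordinated quasi-modules for quantum vertex algebras, {\em J. Math. Phys.} {\bf 54} (2013); arXiv:1212.5102.

\bibitem[Li6]{Li6}
H. Li, Remarks on $\phi$-coordinated modules for quantum vertex algebras, arXiv:1608.03829.

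\bibitem[LTW]{LTW}
H. Li, S. Tan and Q. Wang, Twisted modules for quantum vertex algebras, {\em J. Pure Appl. Algebra} {\bf 214} (2010), 201--220.

\bibitem[M]{M}
Yu. V. Matiyasevich, {\em Hilbert's Tenth Problem}, MIT Press, Cambridge, MA, 1993.

\end{thebibliography}
\end{document}
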